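\documentclass[onefignum,onetabnum]{siamart190516}

\usepackage{amsfonts}

\newsiamremark{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}

\headers{Fixed Point Maps and Reachable Sets}{Fixed Point Maps and Reachable Sets}

\title{Compactness of Fixed Point Maps and Reachable Sets: A Short Proof of the
  Ball-Marsden-Slemrod Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give short proofs of Dirr's compactness principle for fixed point maps and of his
  semi-linear version of the Ball-Marsden-Slemrod conjecture on $L^1$-controls. In both cases
  the set in question satisfies an inclusion which forces its Hausdorff measure of
  non-compactness to vanish. No approximation by Picard iterates is involved.

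  The non-controllability proof uses neither existence nor uniqueness of solutions. It needs no
  growth condition and extends to locally Lipschitz vector fields. Compactness of the solution
  operator for $L^p$-controls, $p>1$, follows from the case $p=1$.
\end{abstract}

\begin{keywords}
  Fixed point maps, measure of non-compactness, reachable sets, semi-linear control systems,
  Ball-Marsden-Slemrod conjecture
\end{keywords}

\begin{AMS}
  93B05, 93C25, 47H08, 47H10, 47J35
\end{AMS}

\section{Introduction}
\label{sec:intro}

The starting point of this note is a paper by Dirr \cite{Dirr2021}, which establishes a
compactness principle for fixed point maps and uses it to rule out exact controllability of
infinite-dimensional semi-linear systems. Our aim is to reach both results by a much shorter route.

The systems in question have the form
\begin{equation}
  \label{eq:system}
  \dot{x}(t) = Ax(t) + \sum_{i=1}^m u_i(t) f_i\big(t,x(t)\big)\,, \quad x(0) = \xi_0\,.
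\end{equation}
Here $A$ generates a $C^0$-semigroup $(\re^{tA})_{t \geq 0}$ on a real or complex Banach space
$X$, the vector fields $f_i:\RR_0^+ \times X \to X$ are continuous, and the controls $u_i$ are
real-valued and integrable. We put $|u| := \sum_i |u_i|$ and write $\|u\|_p$ for the $L^p$-norm of
$|u|$. A \emph{mild solution} on $[0,T]$ is a continuous map $x:[0,T] \to X$ with
\begin{equation}
  \label{eq:mild}
  x(t) = \re^{tA}\xi_0 + \sum_{i=1}^m \int_0^t u_i(s)\, \re^{(t-s)A} f_i\big(s,x(s)\big)\,\rd s
  \quad\text{for all } t \in [0,T]\,.
\end{equation}
The \emph{reachable set} $\cR^p(\xi_0)$ consists of the end points $x(t)$ of all mild solutions on
all intervals $[0,t]$ with controls $u \in L^p([0,t],\RR^m)$. The subset obtained by requiring
$t \leq T$ and $\|u\|_p \leq r$ is denoted by $\cR^{p,r}_{\leq T}(\xi_0)$.

For bilinear systems with bounded control operator and $p>1$, Ball, Marsden, and Slemrod
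\cite[Thm.~3.6]{BMS1982} proved that $\cR^p(\xi_0)$ lies in a countable union of compact sets, and
they conjectured the same for $p=1$. Boussa\"{i}d, Caponigro, and Chambrion \cite{BCC2019,BCC2020}
confirmed the conjecture. Chambrion and Thomann \cite{ChTh2019} added a non-linear drift, and Dirr
\cite{Dirr2021} treated \eqref{eq:system} with vector fields which are linearly bounded and
Lipschitz on bounded sets. In general Banach spaces, the proofs for $p=1$ known to us all have two
steps:\medskip
\begin{itemize}
\item
  The Picard (or Dyson) iterates of \eqref{eq:mild} are shown to converge uniformly on bounded sets
  of controls, by means of a factorial estimate.\smallskip
\item
  The values of each iterate are shown to form a relatively compact set, by means of partitions of
  unity or step functions.\medskip
\end{itemize}
In \cite{Dirr2021} this scheme is turned into an abstract principle. Its application to $p=1$
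requires in addition a cut-off of the vector fields, a change of metric, and the space of compact
subsets of $X$. This suggests the following question:\\[2mm]
{\it Can compactness be read off from the fixed point equation itself, without approximating its
solutions?}

\medskip
It can, with the help of the Hausdorff measure of non-compactness $\chi$. In Section~\ref{sec:CP}
we observe that the image $S$ of a bounded set under a fixed point map satisfies
$\chi(S) \leq C\chi(S)$ with $C<1$. This proves the compactness principle,
cf.~Theorem~\ref{thm:CP}. In Subsection~\ref{subsec:p=1} we sort the reachable states by the amount
$\int |u|$ of control spent on them. If this amount is raised by a small fixed step, the same kind
of inequality shows that relative compactness persists. This proves the semi-linear
Ball-Marsden-Slemrod conjecture, cf.~Theorem~\ref{thm:p=1}, under weaker hypotheses than in
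\cite{Dirr2021}. Subsection~\ref{subsec:p>1} recovers the remaining theorem of \cite{Dirr2021},
which concerns $p>1$. No result of \cite{Dirr2021} is used in the proofs.

\medskip
Finally, we point out that the tools are classical. Arguing by a contracted measure of
non-compactness, and the invariance of such measures under convex hulls, go back to Darbo
\cite{Darbo1955}; see \cite{BanasGoebel1980} for the properties of $\chi$. These ideas were applied
to differential equations in Banach spaces by Ambrosetti \cite{Ambrosetti1967}, and they are
standard for semi-linear inclusions \cite{KOZ2001} and for invariant sets of iterated function
systems \cite[Sec.~7]{LSS2020}. For evolution problems one usually estimates $\chi$ as a function
of time and assumes a common integrable bound on the right-hand sides. A ball in $L^1$ has no such
bound. What we add is to estimate $\chi$ as a function of the control spent.


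\section{The Compactness Principle for Fixed Point Maps}
\label{sec:CP}

\subsection*{Notation and Preliminaries}

Closed balls in a metric space $X$ are written $K_\delta(x)$. A set $N \subset X$ is a
\emph{$\delta$-net} of $S \subset X$ if the balls $K_\delta(x)$, $x \in N$, cover $S$. The
\emph{Hausdorff measure of non-compactness} of $S$ is
\begin{equation*}
  \chi(S) = \chi_X(S) := \inf\{\delta > 0 : \text{$S$ has a finite $\delta$-net in $X$}\}\,.
\end{equation*}
It is monotone in $S$ and finite exactly for bounded sets. It vanishes exactly for totally bounded
sets, which for complete $X$ are the relatively compact ones. The triangle inequality gives three
further properties:\smallskip
\begin{enumerate}
\item[(i)]
  If $S$ has a totally bounded $\delta$-net, then $\chi(S) \leq \delta$.
\item[(ii)]
  If $S \subset D \subset X$, then $\chi_D(S) \leq 2\chi_X(S)$. (Move the center of each ball that
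  meets $S$ into $S$ and double its radius.)
\item[(iii)]
  If $X$ is a normed space, then $\chi(S+S') \leq \chi(S)+\chi(S')$.\smallskip
\end{enumerate}
A map is called \emph{compact} if the image of every bounded set is relatively compact.

\begin{theorem}[Compactness Principle, {\cite[Sec.~2]{Dirr2021}}]
  \label{thm:CP}
  Let $X \neq \emptyset$ and $P$ be metric spaces with $X$ complete. Suppose that
  $F: X \times P \to X$ has the following properties:\smallskip
  \begin{enumerate}
  \item[(a)]
    For every bounded $B \subset P$ there is $C \in [0,1)$ such that all maps $F(\cdot,u)$,
    $u \in B$, are $C$-Lipschitz.
  \item[(b)]
    Every map $F(x,\cdot)$, $x \in X$, is continuous.
  \item[(c)]
    Every map $F(x,\cdot)$, $x \in X$, is compact.\smallskip
  \end{enumerate}
  Then each $F(\cdot,u)$ has exactly one fixed point $\Phi(u)$, and $\Phi: P \to X$ is continuous
  and compact. Moreover, $\Phi$ is locally Lipschitz provided that\smallskip
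  \begin{enumerate}
  \item[(d)]
    every point of $X \times P$ has a neighborhood $U \times V$ such that the maps $F(x,\cdot)$,
    $x \in U$, have a common Lipschitz constant on $V$.
  \end{enumerate}
\end{theorem}

\noindent
The proof rests on one lemma, which will also serve us in Section~\ref{sec:BMS}. Its special case
$\chi_D(S)=0$ is the step that drives the induction over iterates in \cite[Sec.~2]{Dirr2021}. The
quantitative form makes that induction unnecessary.

\begin{lemma}
  \label{lem:lipschitz}
  Let $D$ and $Z$ be metric spaces, $\Theta$ a set, and $G: D \times \Theta \to Z$. Suppose that
  $G(\cdot,\theta)$ is $L$-Lipschitz for every $\theta \in \Theta$ and that
  $G(\{x\} \times \Theta)$ is totally bounded for every $x \in D$. Then
  $\chi_Z\big(G(S \times \Theta)\big) \leq L\,\chi_D(S)$ for all bounded $S \subset D$.
\end{lemma}

\begin{proof}
  If $N \subset D$ is a finite $\delta$-net of $S$, then $G(N \times \Theta)$ is a totally bounded
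  $L\delta$-net of $G(S \times \Theta)$. Now use (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP}]
  Banach's fixed point theorem defines $\Phi$. Let $B$ and $C$ be as in (a). For $u \in B$ and
  $x \in X$ we have $d(\Phi(u),x) \leq C\,d(\Phi(u),x) + d(F(x,u),x)$, that is,
  \begin{equation}
    \label{eq:residual}
    d\big(\Phi(u),x\big) \leq \frac{d\big(F(x,u),x\big)}{1-C}\,.
  \end{equation}
  Fixing $x$ and using (c), we see that $S := \Phi(B)$ is bounded. The fixed point equation gives
  $S \subset F(S \times B)$, so Lemma~\ref{lem:lipschitz} yields $\chi(S) \leq C\chi(S)$. Hence
  $\chi(S) = 0$, and $\Phi$ is compact.

  \medskip
  \noindent
  The rest is the usual argument. Let $u_0 \in P$ and $B := K_1(u_0)$. For $u,v \in B$, estimate
  \eqref{eq:residual} with $x = \Phi(v)$ reads
  \begin{equation*}
    d\big(\Phi(u),\Phi(v)\big) \leq \frac{d\big(F(\Phi(v),u),F(\Phi(v),v)\big)}{1-C}\,.
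  \end{equation*}
  Taking $v = u_0$ and using (b) gives continuity at $u_0$. If $U \times V$ is a neighborhood of
  $(\Phi(u_0),u_0)$ as in (d), the same estimate shows that $\Phi$ is Lipschitz on the neighborhood
  $B \cap V \cap \Phi^{-1}(U)$ of $u_0$.
\end{proof}

\begin{remark}
  A second proof of Theorem~\ref{thm:CP}, due to Gl\"uck, is sketched in \cite[Sec.~2]{Dirr2021}.
  It applies the contraction principle in the space of continuous maps $B \to X$ with totally
  bounded range. There one has to check that this space is complete and is mapped into itself, and
  the second check is again the special case of Lemma~\ref{lem:lipschitz} mentioned above.
\end{remark}


\section{Reachable Sets and the Ball-Marsden-Slemrod Conjecture}
\label{sec:BMS}

We return to system \eqref{eq:system} and regard $X$ as a real Banach space. Whenever $T>0$ is
fixed, we write $M := \sup_{t \in [0,T]} \|\re^{tA}\| \in [1,\infty)$. Recall that
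$(t,\xi) \mapsto \re^{tA}\xi$ is jointly continuous. The following two conditions on the continuous
vector fields $f_i$ will be used.

\medskip
\noindent
\textbf{Assumption A1:}
For every $T>0$ and every bounded $D \subset X$, the maps $f_i(t,\cdot)$, $t \in [0,T]$, have a
common Lipschitz constant on $D$.

\medskip
\noindent
\textbf{Assumption A2:}
For every $T>0$ there is $a \geq 0$ with $\|f_i(t,\xi)\| \leq a(1+\|\xi\|)$ for all $i$, all
$t \in [0,T]$, and all $\xi \in X$.

\medskip
\noindent
In \cite{Dirr2021} the constants are $L^\infty_{\rm loc}$-functions of $t$. The two formulations
are equivalent, because by continuity a bound valid for almost all $t$ is valid for all $t$.

\subsection{The case $p = 1$}
\label{subsec:p=1}

\begin{theorem}
  \label{thm:p=1}
  Let (A1) hold and let $\xi_0 \in X$. Then $\cR^1(\xi_0)$ is a countable union of relatively
  compact sets. In particular, its interior is empty if $\dim X = \infty$. If (A2) holds as well,
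  then $\cR^{1,r}_{\leq T}(\xi_0)$ is relatively compact for all $T,r>0$.
\end{theorem}

\noindent
Under (A1) and (A2) together, this is the result of \cite[Sec.~3.2]{Dirr2021}. For the proof we need
to know how $\chi$ behaves under integration. Given $S \subset X$ and $r \geq 0$, let $\cI_r(S)$ be
the set of all vectors
\begin{equation*}
  \sum_{i=1}^m \int_J u_i(s)\, g_i(s)\,\rd s\,,
\end{equation*}
where $J$ is a compact interval, the $g_i: J \to S$ are continuous, and $\int_J |u| \leq r$. The
next lemma is a form of Darbo's convex hull property. It replaces the partitions of unity of
\cite{BCC2019,ChTh2019} and the step functions of \cite{Dirr2021}.

\begin{lemma}
  \label{lem:integral}
  If $S \subset X$ is non-empty and bounded, then $\chi\big(\cI_r(S)\big) \leq r\chi(S)$.
\end{lemma}

\begin{proof}
  Let $N$ be a finite $\delta$-net of $S$. The convex hull $Q$ of $N \cup (-N)$ is compact, so
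  $W := Q + K_\delta(0)$ is closed, convex, and symmetric, and it contains $S$. Every continuous
  linear functional $\varphi$ therefore satisfies $\varphi \leq r \sup_W \varphi$ on $\cI_r(S)$.
  By the Hahn-Banach separation theorem, $\cI_r(S) \subset rW$. Thus $rQ$ is a compact
  $r\delta$-net of $\cI_r(S)$, and (i) applies.
\end{proof}

\begin{proposition}
  \label{prop:key}
  Let $T,L>0$ and let $D \subset X$ be a bounded set containing $\xi_0$ on which all maps
  $f_i(t,\cdot)$, $t \in [0,T]$, are $L$-Lipschitz. Let $R(r)$ be the set of end points $x(t)$ of
  all mild solutions $x:[0,t] \to D$ with $t \leq T$ and $\int_0^t |u| \leq r$. Then $R(r)$ is
  relatively compact for every $r \geq 0$.
\end{proposition}

\begin{proof}
  Put $\Theta := [0,T]^2 \times \{1,\dots,m\}$ and
  $G\big(\xi,(\tau,s,i)\big) := \re^{\tau A} f_i(s,\xi)$. This map is $ML$-Lipschitz in $\xi \in D$,
  and for fixed $\xi$ it is continuous on the compact set $\Theta$. By Lemma~\ref{lem:lipschitz}
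  and (ii), the set $S(r) := G\big(R(r) \times \Theta\big)$ satisfies
  \begin{equation}
    \label{eq:integrands}
    \chi\big(S(r)\big) \leq 2ML\,\chi\big(R(r)\big) < \infty\,.
  \end{equation}
  Let $h := 1/(4ML)$ and consider a solution $x:[0,t] \to D$ with $t \leq T$ and
  $\int_0^t |u| \leq r+h$. Choose $t' \in [0,t]$ with $\int_0^{t'} |u| \leq r$ and
  $\int_{t'}^t |u| \leq h$. Then $x(s) \in R(r)$ for $s \leq t'$, and $x(s) \in R(r+h)$ for
  $s \leq t$. Splitting the integrals in \eqref{eq:mild} at $t'$, we obtain
  \begin{equation*}
    R(r+h) \subset \{\re^{tA}\xi_0 : t \in [0,T]\} + \cI_r\big(S(r)\big) + \cI_h\big(S(r+h)\big)\,.
  \end{equation*}
  The first summand is compact. Hence (iii), Lemma~\ref{lem:integral}, and \eqref{eq:integrands}
  give
  \begin{equation*}
    \chi\big(R(r+h)\big) \leq 2MLr\,\chi\big(R(r)\big) + \tfrac12\,\chi\big(R(r+h)\big)\,,
  \end{equation*}
  that is, $\chi\big(R(r+h)\big) \leq 4MLr\,\chi\big(R(r)\big)$. The right-hand side vanishes for
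  $r=0$, so $\chi\big(R(nh)\big)=0$ for all $n \in \NN$ by induction. As $R(r)$ increases with $r$,
  the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p=1}]
  A mild solution on a compact interval is bounded. Thus $\cR^1(\xi_0)$ is the union over
  $n \in \NN$ of the sets $R(n)$ which Proposition~\ref{prop:key} provides for $T=n$ and
  $D = K_n(\xi_0)$. If $\dim X = \infty$, compact sets are nowhere dense, and Baire's theorem shows
  that the interior of this union is empty.

  \medskip
  \noindent
  Under (A2), equation \eqref{eq:mild} implies
  $1+\|x(t)\| \leq 1 + M\|\xi_0\| + Ma\int_0^t |u|\,(1+\|x\|)\,\rd s$. For $t \leq T$ and
  $\|u\|_1 \leq r$, Gronwall's lemma then gives
  \begin{equation}
    \label{eq:apriori}
    1+\|x(t)\| \leq \rho := \big(1+M\|\xi_0\|\big)\re^{Mar}\,.
  \end{equation}
  Hence $\cR^{1,r}_{\leq T}(\xi_0)$ is the set $R(r)$ belonging to $D = K_\rho(0)$.
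\end{proof}

\noindent
This completes the proof of the conjecture. Since $D$ need not be a ball in
Proposition~\ref{prop:key}, even (A1) can be relaxed.

\begin{corollary}
  \label{cor:local}
  Suppose only that every point of $\RR_0^+ \times X$ has a neighborhood on which the continuous
  maps $f_i$ are Lipschitz in $\xi$, uniformly in $t$. Then $\cR^1(\xi_0)$ is still a countable
  union of relatively compact sets.
\end{corollary}

\begin{proof}
  Fix $T \in \NN$. Let $D_n$ consist of all $\xi \in K_n(0)$ such that
  \begin{equation*}
    \|f_i(t,\xi)\| \leq n \quad\text{and}\quad \|f_i(t,\xi)-f_i(t,\eta)\| \leq n\|\xi-\eta\|
  \end{equation*}
  for all $i$, all $t \in [0,T]$, and all $\eta \in K_{1/n}(\xi)$. Distinguishing the cases
  $\|\xi-\eta\| \leq 1/n$ and $\|\xi-\eta\| > 1/n$, we see that $f_i(t,\cdot)$ is $2n^2$-Lipschitz
  on $D_n$. Every compact set $K \subset X$ lies in $D_n$ for large $n$: cover $[0,T] \times K$ by
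  finitely many open sets on which the Lipschitz condition holds, and take $1/n$ smaller than a
  Lebesgue number of this cover. In particular, this applies to the image of any mild solution on
  $[0,t]$, $t \leq T$. Now use Proposition~\ref{prop:key} with $D = D_n$ and take the union over
  all $T,n,r \in \NN$ with $\xi_0 \in D_n$.
\end{proof}

\subsection{The case $p > 1$}
\label{subsec:p>1}

As $\cR^p(\xi_0) \subset \cR^1(\xi_0)$, non-controllability for $p>1$ needs no further argument.
In this case the whole trajectories form a relatively compact set as well, which is false for
$p=1$, cf.~\cite[App.~A]{Dirr2021}.

\begin{theorem}[{\cite[Sec.~3.1]{Dirr2021}}]
  \label{thm:p>1}
  Let (A1) and (A2) hold, and let $1 < p \leq \infty$, $T>0$, and $\xi_0 \in X$. Then
  \eqref{eq:system} has exactly one mild solution $\Phi(u)$ on $[0,T]$ for each
  $u \in L^p([0,T],\RR^m)$. The map $\Phi: L^p([0,T],\RR^m) \to C([0,T],X)$ is compact and
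  Lipschitz on bounded sets.
\end{theorem}

\begin{proof}
  Since $L^p$ embeds continuously into $L^1$, everything except compactness follows from
  Lemma~\ref{lem:wellposed}. Let $B \subset L^p([0,T],\RR^m)$ be bounded. By
  Theorem~\ref{thm:p=1}, all $x = \Phi(u)$, $u \in B$, take their values in one compact set $K$. Let
  $c$ bound all $\|f_i\|$ on $[0,T] \times K$. For $0 \leq t < t+\tau \leq T$, equation
  \eqref{eq:mild} and the semigroup law give
  \begin{equation*}
    x(t+\tau) = \re^{\tau A}x(t)
    + \sum_{i=1}^m \int_t^{t+\tau} u_i(s)\,\re^{(t+\tau-s)A} f_i\big(s,x(s)\big)\,\rd s\,.
  \end{equation*}
  H\"older's inequality then yields
  \begin{equation*}
    \|x(t+\tau)-x(t)\| \leq \max_{\xi \in K}\|\re^{\tau A}\xi-\xi\| + Mc\,\tau^{1-1/p}\|u\|_p\,.
  \end{equation*}
  The right-hand side tends to $0$ as $\tau \to 0$, uniformly in $u \in B$. So $\Phi(B)$ is
  equicontinuous, and the Arzel\`{a}--Ascoli theorem shows that it is relatively compact.
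\end{proof}


\appendix

\section{Existence and Uniqueness of Mild Solutions}
\label{sec:wellposed}

The following standard lemma plays no role in Subsection~\ref{subsec:p=1}. It supplies the
well-posedness part of Theorem~\ref{thm:p>1}. It also shows that, under (A1) and (A2), our
reachable sets agree with those of \cite{Dirr2021}, which are defined through the unique global
mild solution. The weighted norm in the proof is Bielecki's device \cite{Bielecki1956}.

\begin{lemma}
  \label{lem:wellposed}
  Let (A1) and (A2) hold and let $T>0$. For each $u \in L^1([0,T],\RR^m)$ there is exactly one mild
  solution $x_u$ on $[0,T]$, and $u \mapsto x_u \in C([0,T],X)$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
  Let $\|u\|_1, \|v\|_1 \leq r$ and take $\rho$ from \eqref{eq:apriori}. The radial retraction
  $\pi$ of $X$ onto $K_\rho(0)$ is $2$-Lipschitz and does not increase norms. Hence the fields
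  $f_i(t,\pi(\xi))$ satisfy (A2) with the same constant $a$, and for $t \leq T$ they are globally
  $L$-Lipschitz in $\xi$ for some $L>0$. By \eqref{eq:apriori}, the solutions of both the original
  and the modified system stay in $K_\rho(0)$, where the two systems agree. We may therefore work
  with the modified one.

  \medskip
  \noindent
  Let $F(x,u)$ be the right-hand side of \eqref{eq:mild}. By dominated convergence, $F(\cdot,u)$
  maps $C([0,T],X)$ into itself. Put $w(t) := \exp\big(2ML\int_0^t |u|\big)$ and
  $\|x\|_w := \max_t \|x(t)\|/w(t)$. Then
  \begin{equation*}
    \|F(x,u)(t)-F(y,u)(t)\| \leq ML\,\|x-y\|_w \int_0^t |u|\,w\,\rd s
    \leq \tfrac12\, w(t)\,\|x-y\|_w\,.
  \end{equation*}
  So $F(\cdot,u)$ is a contraction for $\|\cdot\|_w$ and has a unique fixed point $x_u$. As in
  \eqref{eq:residual}, and by (A2) and \eqref{eq:apriori},
  \begin{equation*}
    \|x_u-x_v\|_w \leq 2\,\|F(x_v,u)-F(x_v,v)\|_w \leq 2Ma\rho\,\|u-v\|_1\,.
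  \end{equation*}
  Since $1 \leq w \leq \re^{2MLr}$, this is the required Lipschitz estimate.
\end{proof}


\end{document}
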